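# Symplectic varieties with few birational automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Nikulin–Vinberg finiteness theorem for K3 surfaces with finite automorphism group to primitive symplectic varieties of any dimension and deformation type, smooth or singular. If such a variety has dimension $d$ and Picard number at least $3$, and its birational group contains no non-abelian free group, then a minimal model carries a big divisor of volume at most $(42(d+1)^2)^d$. These varieties are therefore birationally bounded.

## 1. Introduction

By the work of Nikulin [Nik83, Nik85] and Vinberg [Vin07], complex K3 surfaces with finite automorphism group and Picard number $\rho\geq3$ fall into $118$ families. Roulleau [Rou22] gives each family a projective model of small degree. Finiteness persists for K3 surfaces whose automorphism group is virtually abelian; see [Nik99, BM22, Yu22].

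In this paper, we show that the existence of a model of bounded degree is not special to surfaces. The analogues of K3 surfaces in higher dimension are the projective hyperkähler manifolds and, more generally, the primitive symplectic varieties. A $\mathbb Q$-factorial terminalization does not change the birational group and does not decrease $\rho$, so we may restrict to $\mathbb Q$-factorial terminal varieties.

**Theorem 1.1.** *Let $X$ be a projective $\mathbb Q$-factorial terminal primitive symplectic variety of dimension $d$ with $\rho(X)\geq3$. Suppose that $\operatorname{Bir}(X)$ contains no non-abelian free group. Then $X$ carries a big integral Weil divisor $L$, with class in the closed movable cone, such that*
$$\operatorname{vol}(L)\leq\bigl(42(d+1)^2\bigr)^d.$$

The hypothesis holds when $\operatorname{Bir}(X)$ is finite, and in particular when $X$ is a Mori dream space. The bound does not depend on the deformation type, the second Betti number or the singularities.

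**Corollary 1.2.** *Fix $d$.*

a) *Up to isomorphism in codimension one, the varieties of Theorem 1.1 form a bounded family. They have finitely many locally trivial deformation types.*

b) *Those with finite birational group have finitely many Picard lattices, and the smooth ones among them form a bounded family.*

The condition $\rho\geq3$ is necessary: K3 surfaces with Picard lattice $U(N)$ have finite automorphism group, and their smallest degree tends to infinity with $N$.

For K3 surfaces, everything rests on the fact that negative curves have square $-2$. We need a substitute. Let $Q$ be the positive multiple of the Beauville–Bogomolov–Fujiki form such that $\alpha^d=Q(\alpha)^{d/2}$. A prime divisor $E$ is *exceptional* if $Q(E)<0$.

**Theorem 1.3.** *Let $X$ be a projective $\mathbb Q$-factorial terminal primitive symplectic variety of dimension $d$ with $b_2(X)\geq5$. Every prime exceptional divisor $E$ on $X$ satisfies*
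$$-Q(E)\leq49(d+1)^4.$$

For the Hilbert–Chow divisor on the Hilbert scheme of points of a K3 surface, $-Q(E)$ has order $d^2$. Thus polynomial growth cannot be avoided.

Let us compare these results with earlier work. Engel, Filipazzi, Greer, Mauri and Svaldi [EFG+25] proved that Lagrangian fibered primitive symplectic varieties have finitely many deformation types in each dimension. Engel and Mauri [EM26] recently proved the hyperkähler SYZ conjecture and deduced the same finiteness for hyperkähler *manifolds* with $b_2\geq5$. For manifolds, a non-explicit version of our results can be derived from theirs by Nikulin's method. What is new here is the singular case, together with the explicit bounds in both cases. Our proof uses neither Lagrangian fibrations nor the SYZ conjecture.

For related boundedness results, see [Xu26] on rationally connected Calabi–Yau pairs. We prove nothing about strict Calabi–Yau varieties, whose volume is in general not a power of a quadratic form. Nor do we classify the varieties of Theorem 1.1.

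To prove Theorem 1.3, we study the jets at the generic point of a big divisor orthogonal to $E$. Either their Wronskian vanishes to high order along $E$, or they define an unstable tensor. Differentiating with respect to the base point is an idea of Ein, Küchle and Lazarsfeld [EKL95]; see also [HK03, AI20]. The use of unstable tensors goes back to Bogomolov [Bog78]. Theorem 1.1 then follows from a variant of Nikulin's method of narrow parts of polyhedra [Nik80].

## 2. Notation, Preliminaries

### 2.1. Notation and conventions

We work over $\mathbb C$. A normal compact Kähler variety $X$ is *primitive symplectic* if $H^1(X,\mathcal O_X)=0$ and $H^0(X_{\rm reg},\Omega^2)$ is spanned by a symplectic form $\sigma$ that extends to a resolution. Unless otherwise stated, $X$ is also projective, $\mathbb Q$-factorial and terminal, of dimension $d$.

We denote by $\Lambda(X)\subset N^1(X)_{\mathbb R}$ the lattice of classes of integral Weil divisors. The form $Q$ has signature $(1,\rho-1)$ on it and is a real multiple of an integral form. We write $Q(x,y)$ for the associated bilinear form and put $\|x\|=|Q(x)|^{1/2}$. The open positive cone is denoted by $\mathcal C$. Distinct prime divisors pair non-negatively under $Q$.

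We write $\Omega$ for the sheaf of reflexive $1$-forms and $K$ for the function field of $X$.

### 2.2. Some results on symplectic varieties

**Theorem 2.1.** *The following hold.*

a) ([BL22].) *The locally trivial deformations of $X$ are unobstructed, and their period map is a local isomorphism. Small ones are again $\mathbb Q$-factorial terminal primitive symplectic, with the same form $Q$. Such a deformation is projective if it has a line bundle of positive square.*

b) ([BL22].) *A birational map between two varieties as in Section 2.1 is an isomorphism in codimension one and preserves $Q$. The two varieties have the same locally trivial deformation type.*

c) ([Dru11], [LMP23].) *Let $E$ be a prime exceptional divisor. After finitely many flops, there is a birational contraction $\pi\colon X\to Y$ of relative Picard number one with exceptional locus $E$. Moreover, a multiple of $E$ deforms as an effective divisor over the locus of locally trivial deformations where its class remains of type $(1,1)$.*

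d) ([Mar11], [LMP24].) *Suppose $b_2(X)\geq5$. The closed movable cone is*
$$P=\{x\in\overline{\mathcal C}\mid Q(x,E)\geq0\text{ for all prime exceptional }E\}.$$
*There is a rational polyhedral cone $\Pi\subset P$ whose $\operatorname{Bir}(X)$-translates cover $P\cap\mathcal C$. The reflection in a prime exceptional divisor preserves $H^2(X,\mathbb Z)$ modulo torsion.*

We also use the following result of Birkar.

**Theorem 2.2** ([Bir23, Corollary 1.6]). *Fix $d$ and $v$. Projective klt varieties of dimension $d$ with trivial canonical class, carrying a nef and big integral Weil divisor of volume at most $v$, form a bounded family.*

### 2.3. Prime exceptional divisors

**Lemma 2.3.** *Let $\pi\colon X\to Y$ be as in Theorem 2.1 c). There is a contracted smooth rational curve $\ell\subset E$ with an analytic neighborhood isomorphic to the product of a polydisc and a neighborhood of the zero section of $\mathcal O_{\mathbb P^1}(-2)$. Moreover,*
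$$\frac{2Q(x,E)}{Q(E)}\in\mathbb Z\qquad\text{for all }x\in\Lambda(X).\tag{2.1}$$

*Proof.* On a dense open subset of $E$, the form $\sigma$ has rank $d-2$ and is pulled back from $\pi(E)$, by [Kal06, Lemma 2.9]. Hence $\pi(E)$ has codimension two.

At a general point of $\pi(E)$, the canonical variety $Y$ is analytically the product of a Du Val singularity and a polydisc. Since $X$ is terminal and $\pi$ is crepant, $\pi$ is given there by the minimal resolution. Let $\ell$ be one of its $(-2)$-curves. The description of its neighborhood follows from [Gra62].

The linear forms $x\mapsto x\cdot\ell$ and $x\mapsto Q(x,E)$ both vanish on $\pi^*N^1(Y)$, so they are proportional. The integer $E\cdot\ell$ is negative and at least $-2$. Thus $2Q(x,E)/Q(E)=2(x\cdot\ell)/(E\cdot\ell)$, which is an integer because $\ell\subset X_{\rm reg}$. ∎

By Theorem 2.1 b), property (2.1) holds for every prime exceptional divisor on every model.

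**Lemma 2.4.** *In the situation of Lemma 2.3, let $\mathcal A\subset\Omega$ be a saturated subsheaf with $0<\operatorname{rk}\mathcal A<d$. Then $-c_1(\mathcal A)\in\Lambda(X)$ is pseudo-effective and non-zero.*

*Proof.* On a projective manifold with pseudo-effective canonical class, every torsion-free quotient of the cotangent bundle has pseudo-effective determinant [CP19]. We apply this on a resolution and push forward. It shows that $c_1(\Omega/\mathcal A)=-c_1(\mathcal A)$ is pseudo-effective.

Suppose that this class is zero. The sheaf $\Omega$ is polystable [Gue16], so it splits non-trivially as $\mathcal A_1\oplus\mathcal A_2$. The classes $-c_1(\mathcal A_i)$ are pseudo-effective with sum zero, so both vanish. Now
$$\Omega|_\ell\simeq\mathcal O(2)\oplus\mathcal O^{\oplus(d-2)}\oplus\mathcal O(-2).$$
Both summands have degree zero on $\ell$. Hence one of them is trivial on $\ell$, and the other is not.

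Decompose $\sigma$ in $\bigwedge^2\mathcal A_1\oplus(\mathcal A_1\otimes\mathcal A_2)\oplus\bigwedge^2\mathcal A_2$. Each component is a $2$-form on $X_{\rm reg}$, so only one is non-zero. By non-degeneracy, it is the middle one. Then $\mathcal A_1\simeq\mathcal A_2^*$, which is impossible on $\ell$. ∎

### 2.4. About unstable tensors

Since $\det\Omega$ is trivial, a representation $W$ of $\mathrm{SL}_d$ defines a vector bundle $W(\Omega)$ on $X_{\rm reg}$. For a one-parameter subgroup $\lambda$ of $\mathrm{SL}_d$, let $|\lambda|$ be the Euclidean norm of its $d$ weights.

**Lemma 2.5.** *Keep the situation of Lemma 2.3. Let $D$ be a Cartier divisor and $\xi$ a non-zero section of $W(\Omega)\otimes\mathcal O(D)$. Suppose that, for some $\nu>0$ and some non-trivial one-parameter subgroup $\lambda_0$ of $\mathrm{SL}(\Omega_{\overline K})$, all weights occurring in $\xi$ are at least $\nu|\lambda_0|$. Then*
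$$D-\frac{2\nu}{\sqrt d}\,M$$
*is pseudo-effective, for some convex combination $M$ of non-zero pseudo-effective elements of $\Lambda(X)$.*

*Proof.* Let $w(\lambda)$ be the smallest weight of $\lambda$ occurring in $\xi$. By Kempf's theorem [Kem78], the maximum of $w(\lambda)/|\lambda|$ over $\overline K$ is attained by some $\lambda$ defined over $K$. Put $w=w(\lambda)$, so that $w\geq\nu|\lambda|$.

Let $\lambda_1>\dots>\lambda_s$ be the distinct weights of $\lambda$ on $\Omega_K$. Let $\mathcal A_j\subset\Omega$ be the saturated subsheaf defined by the weights at least $\lambda_j$, and put $\mathcal A_0=0$. Outside codimension two, these sheaves form a flag of subbundles, and $\xi$ is a section of the subbundle of weights at least $w$. Let $\xi_0$ be its image in the graded piece of weight $w$.

By [RR84, Proposition 1.12], there is a homogeneous polynomial $f$ of some degree $e>0$ on the weight $w$ subspace of $W$, with $f(\xi_0)\neq0$, on which the Levi subgroup acts by the rule
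$$f(gx)=\prod_j\det(g_j)^{ew\lambda_j/|\lambda|^2}f(x).$$
So $f(\xi_0)$ is a non-zero section of a line bundle outside codimension two. Therefore the class
$$D+\frac{w}{|\lambda|^2}\sum_j\lambda_j\,c_1(\mathcal A_j/\mathcal A_{j-1})
=D+\frac{w}{|\lambda|^2}\sum_{j<s}(\lambda_j-\lambda_{j+1})\,c_1(\mathcal A_j)$$
is $\mathbb Q$-effective.

This class equals $D-tM$, where $M$ is a convex combination of the $-c_1(\mathcal A_j)$ and $t=w(\lambda_1-\lambda_s)/|\lambda|^2$. The weights of $\lambda$ have sum zero, so $|\lambda|^2\leq d(\lambda_1-\lambda_s)^2/4$. Hence $t\geq2\nu/\sqrt d$, and Lemma 2.4 completes the proof. ∎

## 3. Jets at the generic point

From now on, we put
$$\tau=\frac1{7(d+1)^2}.$$

**Proposition 3.1.** *Let $\pi\colon X\to Y$ contract $E$ as in Theorem 2.1 c). Let $H$ be the pull-back of an ample Cartier divisor, and put $v=\|H\|=(H^d)^{1/d}$. Then one of the following holds:*

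i) *$H-\tau vE$ is pseudo-effective;*

ii) *$H-2\tau vM$ is pseudo-effective, for some convex combination $M$ of non-zero pseudo-effective elements of $\Lambda(X)$.*

The proof occupies the rest of this section.

### 3.1. Leading forms

Let $V_k=H^0(X,kH)$. On $X_{\rm reg}$, let $\mathcal F^m_k$ be the kernel of the map from $V_k\otimes\mathcal O$ to the bundle $J^{m-1}(kH)$ of jets of order $m-1$, with $\mathcal F_k^0=V_k\otimes\mathcal O$. We have inclusions
$$\mathcal F^m_k/\mathcal F^{m+1}_k\hookrightarrow\operatorname{Sym}^m\Omega\otimes\mathcal O(kH).\tag{3.1}$$

After trivializing $H$ generically, the generic fiber of the left-hand side is a subspace $G_{k,m}\subset\operatorname{Sym}^m\Omega_K$. Concretely, an element of $K\otimes V_k$ is a function $s(x,y)$ which is a section of $kH$ in $y$ and depends rationally on $x$. The space $G_{k,m}$ consists of the leading forms of degree $m$ of these functions along $y=x$. We have the following two properties.

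1. $G_{k,m}\cdot G_{k',m'}\subset G_{k+k',m+m'}$.
2. The first partial derivatives of an element of $G_{k,m}$ lie in $G_{k,m-1}$.

The first is clear. For the second, choose étale coordinates and write $s=f(x;y-x)+O(|y-x|^{m+1})$. Then $\partial s/\partial x_i$ belongs to $K\otimes V_k$ and equals $-(\partial_if)(x;y-x)+O(|y-x|^m)$.

Put
$$\varepsilon=\frac{6v}{7(d+1)},\qquad m_k=\lfloor\varepsilon k\rfloor+1.$$
We distinguish two cases, according to whether the forms of $G_{k,m_k}$ have a common zero in $\mathbb P^{d-1}(\overline K)$.

### 3.2. First case: no common zero for some $k$

Write $m=m_k$ and $G=G_{k,m}$. Then $d$ general elements of $G$ form a regular sequence, so the ideal generated by $G$ contains every form of degree at least $dm$. It follows that, for all $l\geq1$,
$$G^l\cdot\operatorname{Sym}^{dm}\Omega_K=\operatorname{Sym}^{(l+d)m}\Omega_K.$$

Since $H$ is big, $G_{k_0,1}=\Omega_K$ for some $k_0$. Put $k'=lk+dmk_0$ and $m'=(l+d)m$. By (1) and (2), we have $G_{k',j}=\operatorname{Sym}^j\Omega_K$ for all $j\leq m'$. So $V_{k'}$ generates $J^{m'}(k'H)$ at the generic point.

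Choose $N'=\binom{m'+d}{d}$ sections whose jets form a generic basis. Since $K_X\sim0$, their Wronskian
$$\det(\partial^\alpha s_i)_{|\alpha|\leq m',\ i\leq N'}$$
is a non-zero section of $N'k'H$.

Let us estimate its order along $E$ in the neighborhood given by Lemma 2.3, on which we may assume that $H$ is trivial. Let $z_1$ be the fiber coordinate of $\mathcal O(-2)$, let $z_2$ be an affine coordinate on $\mathbb P^1$, and let $z_3,\dots,z_d$ be coordinates on the polydisc. A holomorphic function on that neighborhood has an expansion
$$\sum_{a\geq0}z_1^a\,p_a(z_2,\dots,z_d),$$
where $p_a$ is a polynomial of degree at most $2a$ in $z_2$. Applying $\partial_2^{\alpha_2}$ kills the terms with $a<\alpha_2/2$. Hence $\partial^\alpha s_i$ vanishes along $z_1=0$ to order at least $\max(0,\alpha_2/2-\alpha_1)$.

The mean value of $\max(0,x_2/2-x_1)$ on the standard simplex of $\mathbb R^d$ is
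$$\frac1{d+1}\int_0^\infty\!\!\int_0^\infty\max(0,x_2/2-x_1)\,e^{-x_1-x_2}\,dx_1\,dx_2=\frac1{6(d+1)}.$$
So the Wronskian vanishes along $E$ to order at least $N'm'\bigl(\frac1{6(d+1)}+o(1)\bigr)$.

As $l\to\infty$, the ratio $m'/k'$ tends to $m/k>\varepsilon$. Since $\varepsilon/(6(d+1))=\tau v$, we obtain i).

### 3.3. Second case: a common zero for every $k$

Fix a large $k$. Choose a basis $x_1,\dots,x_d$ of $\Omega_{\overline K}$ such that $(1:0:\dots:0)$ is a common zero of $G_{k,m_k}$.

Every form in every $G_{k,m}$ then has degree at most $\varepsilon k$ in $x_1$. Indeed, suppose that one of them contained a monomial divisible by $x_1^{m_k}$. By (2), one of its derivatives would be an element of $G_{k,m_k}$ containing the monomial $x_1^{m_k}$, which is impossible.

Let $r_m=\dim G_{k,m}$ and $N=\sum r_m=\dim V_k$. The determinants of the sheaves on the left of (3.1) have trivial product. We thus obtain a non-zero section $\xi$ of
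$$\bigotimes_m\textstyle\bigwedge^{r_m}\operatorname{Sym}^m\Omega\ \otimes\ \mathcal O(NkH).$$

Let $\lambda_0$ act with weight $1-d$ on $x_1$ and weight $1$ on the other $x_i$. A monomial $x^\alpha$ has weight $|\alpha|-d\alpha_1$. So all weights occurring in $\xi$ are at least
$$\sum_m mr_m-Nd\varepsilon k.$$

We have $N=(1+o(1))(vk)^d/d!$, and $r_m$ is at most the number of monomials of degree $m$. The sum $\sum mr_m$ is smallest when the lowest degrees are filled first. This gives
$$\sum_m mr_m\geq\Bigl(\frac d{d+1}+o(1)\Bigr)Nvk.$$
Hence the weights of $\xi$ are at least $(d+o(1))\nu$, where
$$\nu=Nk\Bigl(\frac v{d+1}-\varepsilon\Bigr)=\frac{Nkv}{7(d+1)}.$$

Since $|\lambda_0|=\sqrt{d(d-1)}<d$, Lemma 2.5 applies with $D=NkH$ for large $k$. We obtain ii), because $2\nu/(Nk\sqrt d)\geq2\tau v$. This proves Proposition 3.1. ∎

## 4. The square of an exceptional divisor

We now prove Theorem 1.3.

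### 4.1. Deformation to Picard number two

Let $S$ be a small neighborhood of the origin in the locus of locally trivial deformations where $[E]$ remains of type $(1,1)$. By Theorem 2.1 c), the total space over $S$ contains an effective divisor with central fiber supported on $E$. We replace it by one of its irreducible components $\mathcal E$. The fibers $\mathcal E_t$ have class $a[E]$ for some integer $a\geq1$, and the general one is reduced.

For very general $t$, the variety $X_t$ has Picard number one. As $Q(E)<0$ and distinct prime divisors pair non-negatively, $\mathcal E_t$ is then irreducible. So $\mathcal E_t$ is prime for all $t$ in some non-empty open subset $S'\subset S$.

The lattice $E^\perp\subset H^2(X,\mathbb Z)$ has signature $(3,b_2-4)$, with $b_2-4\geq1$. By Theorem 2.1 a), there are primitive classes $h\in E^\perp$, with $Q(h)$ arbitrarily large, whose Hodge locus meets $S'$. A very general point of that intersection gives a projective variety of Picard number two.

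It suffices to bound $\|\mathcal E_t\|=a\|E\|$, so we rename $\mathcal E_t$ as $E$. We have obtained a sequence of varieties $X_t$ with $N^1(X_t)=\langle E,h\rangle$, on which $\|E\|$ is constant and $v=\|h\|$ tends to infinity. We choose the sign of $h$ so that $h\in\mathcal C$.

There is an integer $I>0$, independent of $t$, such that $I$ times any Weil divisor on $X_t$ is Cartier. Indeed, $X_t$ has the same analytic germs as $X$. The smooth loci of these germs have finite fundamental groups [Bra21], and a Whitney stratification shows that only finitely many groups occur. By the index one cover, the local index of a $\mathbb Q$-Cartier divisor divides the order of the corresponding group.

Let $x=aE+bh\in\Lambda(X_t)$. By (2.1), we have $2a\in\mathbb Z$, and hence $2bh\in\Lambda(X_t)$. Since $h$ is primitive, we get
$$2a\in\mathbb Z,\qquad 2Ib\in\mathbb Z.\tag{4.1}$$

### 4.2. A lower bound for the pseudo-effective threshold

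On a model of $X_t$ where $E$ is contracted, a positive multiple of $h$ is the pull-back of an ample divisor. In particular, pseudo-effective classes have non-negative $h$-coefficient. We claim that, along our sequence,
$$h-(1-o(1))\,\tau vE\quad\text{is pseudo-effective.}\tag{4.2}$$

This is immediate in case i) of Proposition 3.1. In case ii), write $M=\sum p_i(a_iE+b_ih)$ with $\sum p_i=1$. Then $b_i\geq0$ and $2\tau v\sum p_ib_i\leq1$. By (4.1), the terms with $b_i>0$ have total weight at most $I/(\tau v)$, which tends to zero. These terms are pseudo-effective, so we may discard them. The remaining terms have $a_i\geq1/2$, and (4.2) follows.

### 4.3. End of the proof

Suppose that $\tau\|E\|>1$. By (4.2), there is an $\eta>0$ such that, far along the sequence, $h-uE$ is big for some rational $u$ with $u\|E\|\geq(1+\eta)v$.

An effective representative of that class has a prime component
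$$E'\equiv b(h-u'E),\qquad b>0,\quad u'\geq u.$$
This divisor has negative square. By (2.1), both
$$A=\frac{2Q(E,E')}{\|E\|^2}=2bu'\qquad\text{and}\qquad A'=\frac{2Q(E,E')}{\|E'\|^2}$$
are positive integers. Therefore
$$A\leq AA'=\frac{4u'^2\|E\|^2}{u'^2\|E\|^2-v^2}\leq\frac{4(1+\eta)^2}{(1+\eta)^2-1}.$$
But (4.1) gives $A\geq u'/I$, which tends to infinity. This contradiction shows that $\|E\|\leq7(d+1)^2$. ∎

## 5. Hyperbolic lattices

In this section, $\Lambda$ is a lattice of rank $\rho\geq3$, and $Q$ is a real multiple of an integral form of signature $(1,\rho-1)$ on it. We identify the rays of $\mathcal C$ with the points of hyperbolic space.

Let $B>0$, and let $\mathcal R\subset\Lambda$ be a set of vectors, called *roots*, such that
$$-B\leq Q(R)<0,\qquad\frac{2Q(\Lambda,R)}{Q(R)}\subset\mathbb Z,\qquad Q(R,R')\geq0\ \text{ for }R\neq R'.$$
The walls $R^\perp$ are locally finite in $\mathcal C$. We assume that
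$$P=\{x\in\overline{\mathcal C}\mid Q(x,R)\geq0\text{ for all }R\in\mathcal R\}$$
has non-empty interior. Every element of $\Lambda\cap\mathcal C$ can be moved into $P$ by reflections in roots: it suffices to minimize, in its orbit, the pairing with an integral interior point of $P$.

**Proposition 5.1.** *Let $\Gamma\subset O(\Lambda)$ preserve $\mathcal C$ and $\mathcal R$. Suppose that the $\Gamma$-translates of a rational polyhedral cone $\Pi\subset P$ cover $P\cap\mathcal C$, and that $\Gamma$ contains no non-abelian free group. Then there is an $L\in\Lambda\cap P$ with*
$$0<Q(L)\leq36B.$$

### 5.1. Three lemmas

**Lemma 5.2.** *Let $\Lambda'\subset\Lambda$ be a sublattice, and let $L$ minimize $Q$ on $\Lambda'\cap\mathcal C$. If $L$ is at distance $r$ from the wall of a root $R\in\Lambda'$, then $Q(L)\leq4B\cosh^2r$.*

*Proof.* Put $\mu=\|L\|\cosh r$. For some real $k_0$, we have
$$Q(L+kR)=\mu^2-(k-k_0)^2\|R\|^2.$$
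Let $k$ be the largest integer for which this is positive. Then $L+kR\in\mathcal C$, and $k$ is within $1$ of a zero of this polynomial. So $Q(L+kR)\leq2\mu\|R\|$. Minimality gives $\|L\|\leq2\|R\|\cosh r$. ∎

**Lemma 5.3.** *Suppose that a finite set of roots spans a subspace meeting $\mathcal C$, and that $Q(R,R')\leq17\|R\|\|R'\|$ for any two of them. Then some $L\in\Lambda\cap\mathcal C$ satisfies $Q(L)\leq36B$.*

*Proof.* Let $T$ be a minimal subset whose span $V_T$ meets $\mathcal C$. It is linearly independent and has at least two elements. We claim that the simplicial cone
$$\Sigma=\{x\in V_T\mid Q(x,R)\geq0\text{ for all }R\in T\}$$
lies in $\overline{\mathcal C}$.

Take $x=\sum a_RR\in V_T$ of positive square. Replacing the coefficients by their absolute values does not decrease $Q(x)$, and none of them vanishes, by minimality. So we may assume that all $a_R>0$. Pairing with an interior point of $P$ shows that $x\in\mathcal C$. An edge of $\Sigma$ is orthogonal to a negative semi-definite hyperplane of $V_T$ and pairs positively with $x$. It therefore lies in $\overline{\mathcal C}$, which proves the claim.

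Let $L$ minimize $Q$ on $\mathbb ZT\cap\mathcal C$. Using the reflections in $T$, we may assume that $L\in\Sigma$. Let $r$ be its distance to the nearest wall of $\Sigma$.

If $|T|=2$, then $\Sigma$ is a segment of length $l$ with $\cosh l\leq17$. So $\cosh^2r\leq\cosh^2(l/2)\leq9$.

If $|T|\geq3$, we use the Klein model centered at $L$. There $\Sigma$ is a Euclidean simplex of dimension $p\geq2$ inside the unit ball. Its inradius is at most $1/p$, so $\tanh r\leq1/2$ and $\cosh^2r\leq4/3$.

In both cases, Lemma 5.2 applies. ∎

**Lemma 5.4.** *Let $e,e_1,e_2$ have square $-1$, with $0\leq Q(e,e_i)\leq1$. Suppose that some $u\in e^\perp$ of square $1$ satisfies $|Q(u,e_i)|\leq2\sqrt2$ for $i=1,2$. Then $Q(e_1,e_2)\leq17$.*

*Proof.* Write $e_i=-a_ie+b_iu+w_i$, with $w_i$ in the negative definite space $\langle e,u\rangle^\perp$. Then $\|w_i\|^2=1+b_i^2-a_i^2\leq9$. Hence
$$Q(e_1,e_2)=-a_1a_2+b_1b_2+Q(w_1,w_2)\leq8+9.\qquad∎$$

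### 5.2. The shape of $P$

The discrete group $\Gamma$ is elementary. So it is finite, or its limit set is one isotropic ray spanned by a fixed vector $c$, or its limit set consists of the two ends of the axis of a loxodromic element. In the last case, the two limit rays are irrational, since the corresponding eigenvalues are algebraic units different from $\pm1$.

Any sequence of distinct elements of $\Gamma$ has a subsequence that converges, away from one limit point, to a constant map whose value is a limit point. An edge of $\Pi$ can be a limit ray only if it is the fixed ray of $c$. Hence the translates of $\Pi$ accumulate only at the limit rays. We deduce the following.

- The cone $P$ is the union of the translates of $\Pi$ and the limit rays. It contains only countably many isotropic rays.
- It is locally polyhedral away from the limit rays.
- Its facets form finitely many $\Gamma$-orbits.

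Since $\rho\geq3$, each facet meets $\mathcal C$, and so lies on the wall of a root $R$. We call $e=R/\|R\|$ its *normal*. The inequalities given by the normals cut out $P$ in $\overline{\mathcal C}$.

Let $F$ be a facet containing no limit ray, with normal $e$. Only finitely many other facets meet $F\setminus\{0\}$; we call their normals $e_i$ the *neighbors* of $e$. They cut out the pointed cone $F$ in $e^\perp$, so $e$ and its neighbors span $\Lambda\otimes\mathbb R$. Moreover, $0\leq Q(e,e_i)\leq1$, because $e$ and $e_i$ are orthogonal to a common non-zero vector of $\overline{\mathcal C}$.

Let $o\in\overline{\mathcal C}$ satisfy $s=Q(e,o)>0$. The vector $u=(o+se)/\sqrt{Q(o)+s^2}$ has square $1$ and is orthogonal to $e$, and
$$Q(u,e_i)=\frac{Q(o,e_i)+s\,Q(e,e_i)}{\sqrt{Q(o)+s^2}}.\tag{5.1}$$
By Lemmas 5.3 and 5.4, Proposition 5.1 holds as soon as all the numbers (5.1) lie in $[0,2\sqrt2]$.

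### 5.3. Proof of Proposition 5.1

*At most one limit point.* Let $o$ be an interior point of $P$ if $\Gamma$ is finite, and let $o=c$ otherwise. The function $e\mapsto Q(e,o)$ takes finitely many values on normals, all non-negative. Choose $e$ where it attains its maximum $s$.

We have $s>0$. Otherwise $o=c$ lies on every facet, so $P$ contains the whole geodesic from $c$ through any interior point. It would then contain uncountably many isotropic rays.

Thus the facet of $e$ contains no limit ray, and the numbers (5.1) lie in $[0,2]$.

*Two limit points.* Let $A$ be the hyperbolic plane spanned by the limit rays. These rays lie in $P$, so the orthogonal projection $e_A$ of a normal $e$ to $A$ belongs to $\overline{\mathcal C}$. The function $e\mapsto\|e_A\|$ is $\Gamma$-invariant. Choose $e$ where it attains its maximum $s$. The projection of any normal to $A^\perp$ then has norm at most $\sqrt{1+s^2}$.

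Suppose first that $s\geq1$, and put $o=e_A/s$. The facet of $e$ contains no limit ray. For a neighbor $e_i$, the Cauchy–Schwarz inequality in $A^\perp$ gives
$$1\geq Q(e,e_i)\geq s\,Q(o,e_i)-(1+s^2).$$
So $0\leq Q(o,e_i)\leq s+2/s$. The numbers (5.1) are then non-negative and at most $2\sqrt{1+s^2}/s\leq2\sqrt2$.

Suppose now that $s<1$. Let $L$ minimize $Q$ on $\Lambda\cap\mathcal C$; we may assume that $L\in P$. Write
$$L/\|L\|=(\cosh t)\,y+(\sinh t)\,z,$$
with $t\geq0$ and unit vectors $y\in A\cap\mathcal C$, $z\in A^\perp$.

For all but countably many unit vectors $y'\in A\cap\mathcal C$, the isotropic vector $y'+z$ is not in $P$. For such $y'$, some normal $e'$ satisfies
$$0\leq Q(e',y')<-Q(e',z)\leq\sqrt2.$$
The point $x'=(\cosh t)\,y'+(\sinh t)\,z$ therefore satisfies
$$Q(e',x')\leq(\cosh t-\sinh t)\,Q(e',y')\leq\sqrt2.$$
So either $x'$ is within distance $\operatorname{arcsinh}\sqrt2$ of the wall of $e'$, or that wall separates $x'$ from $L$. Taking $y'$ close to $y$, we find a wall at distance $r$ from $L$ with $\cosh^2r\leq4$. Lemma 5.2 gives $Q(L)\leq16B$. ∎

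**Remark 5.5.** When $\Gamma$ is finite, the proof provides $\rho$ linearly independent roots with $|Q(R,R')|\leq17\|R\|\|R'\|$.

## 6. Boundedness

*Proof of Theorem 1.1.* We have $b_2(X)\geq\rho(X)+2\geq5$. Let $\mathcal R\subset\Lambda(X)$ be the set of prime exceptional divisors, and let $\Gamma$ be the image of $\operatorname{Bir}(X)$ in $O(\Lambda(X))$. A free subgroup of $\Gamma$ would lift to $\operatorname{Bir}(X)$.

By Theorem 1.3, property (2.1) and Theorem 2.1 d), Proposition 5.1 applies with $B=49(d+1)^4$. It gives an integral Weil divisor $L$ in the closed movable cone with
$$0<Q(L)\leq\bigl(42(d+1)^2\bigr)^2.$$
This divisor lies in the positive cone, so it is big. By [BCHM10], it becomes nef on a model $X'$ obtained from $X$ by flops. Hence $\operatorname{vol}(L)=Q(L)^{d/2}$, which gives the bound. ∎

*Proof of Corollary 1.2.* a) By Theorem 2.2, the models $X'$ form a bounded family.

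To count deformation types, we use Noetherian induction. It suffices to consider a flat projective family $f\colon\mathcal X\to S$, with $S$ smooth and irreducible, in which the fibers of the form $X'$ are Zariski dense. Flat deformations of $\mathbb Q$-factorial terminal projective symplectic varieties are locally trivial [Nam06]. So the support of the cokernel of $T_{\mathcal X}\to f^*T_S$ misses these fibers.

Over the complement of the image of that support, vector fields lift locally, and the family is locally trivial. This complement is a connected Zariski open set. We conclude by Theorem 2.1 b).

b) Fix a deformation type, with integral Beauville–Bogomolov–Fujiki form $q$. Let $\delta\in H^2(X,\mathbb Z)$ be the primitive class on the ray of a prime exceptional divisor. The reflection in $\delta$ is integral, so $q(\delta)$ divides twice the discriminant of $q$.

By Remark 5.5, $\operatorname{Pic}(X)$ has a sublattice of finite index with bounded Gram matrix. Its rank is bounded by $b_2$. So only finitely many Picard lattices occur.

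Suppose finally that $X$ is smooth. By [AV17, AV20], the walls of its ample cone are orthogonal to integral classes $z$ with $-N\leq q(z)<0$, where $N$ depends only on the deformation type. For each of our lattices, the arrangement of all such hyperplanes has finitely many chambers up to isometry; see [MY15]. The ample cone contains one of these chambers, and hence an integral class of bounded square. Theorem 2.2 completes the proof. ∎
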